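\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{stmaryrd}
\usepackage[colorlinks=true, linkcolor=blue,
  citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\euler}[1]{\chi_{_{#1}}}
\newcommand{\gw}[1]{\langle #1 \rangle_d}
\newcommand{\qm}[1]{(\!( #1 )\!)}

\begin{document}

\title[Euler characteristics by localization]{Euler characteristics of
  quantum Schubert products by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


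\begin{abstract}
  Buch and Chung showed that, in the equivariant quantum $K$-theory of
  a cominuscule flag variety, a product of opposite Schubert classes
  has Euler characteristic $q^d$, where $d$ is the least degree of a
  rational curve meeting both Schubert varieties.  We give a short
  proof from the definition of the product.  On a one-parameter
  subgroup, each of the relevant Gromov-Witten invariants is a
  polynomial both in $t$ and in $t^{-1}$, so it can be read off from a
  single component of the fixed locus.  Nothing needs to be known
  about the singularities or the rationality of Gromov-Witten
  varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex algebraic group with maximal
torus $T$, and let $X = G/P$ be one of its flag varieties.  The
Schubert classes $\cO^w$ form a basis of the equivariant Grothendieck
ring $K_T(X)$ over the representation ring $\Gamma$ of $T$.  Givental
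\cite{givental:wdvv} and Lee \cite{lee} used Euler characteristics on
spaces of rational curves to deform $K_T(X)$ to the quantum $K$-theory
ring $\QK_T(X)$, whose structure constants $N^{w,d}_{u,v} \in \Gamma$
are given by
\begin{equation}\label{eqn:const}
  \cO^u \star \cO^v = \sum_{w,d} N^{w,d}_{u,v}\, q^d\, \cO^w \,.
\end{equation}
Throughout this note $X$ is cominuscule.  In this case Buch, Chaput,
Mihalcea, and Perrin proved that the sum \eqref{eqn:const} is finite
\cite{bcmp:finiteness}, and described the product in terms of
subvarieties of $X$ swept out by rational curves \cite{bcmp:projected,
  bcmp:chevalley}.  Building on this work, Buch and Chung
\cite{buch.chung} obtained the three theorems below.  Our purpose is
to give them a simpler proof.

\begin{thm}\label{thm:sum}
  The structure constants in each product \eqref{eqn:const} satisfy
  $\sum_{w,d} N^{w,d}_{u,v} = 1$.
\end{thm}

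By finiteness, $\QK_T^\poly(X) = K_T(X) \otimes_\Gamma \Gamma[q]$ is a
subring of $\QK_T(X)$, and Theorem~\ref{thm:sum} can be restated in
terms of this subring.

\begin{thm}\label{thm:hom}
  Exactly one homomorphism of $\Gamma$-algebras $\widehat\chi :
  \QK_T^\poly(X) \to \Gamma$ sends $q$ and all the classes $\cO^w$ to
  $1$.
\end{thm}

The main theorem keeps track of $q$ and implies the other two.  Extend
the sheaf Euler characteristic of $X$ to a $\Gamma\llbracket q
\rrbracket$-linear map $\chi : \QK_T(X) \to \Gamma\llbracket q
\rrbracket$.  For opposite Schubert varieties $X^u$ and $X_v$, with
classes $\cO^u$ and $\cO_v$, write $\dist(X^u,X_v)$ for the least
degree of a connected rational curve that meets both.

\begin{thm}\label{thm:dist}
  For all $u$ and $v$, \ $\chi(\cO^u \star \cO_v) =
  q^{\dist(X^u,X_v)}$.
\end{thm}

The original proof depends on the theory of projected Gromov-Witten
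varieties.  The simplest earlier proof known to us is due to Buch,
Chung, Li, and Mihalcea \cite{bclm}, who also extended the theorem to
all flag varieties.  They reduce it in a few lines to the statement
that the two-point invariant $\gw{\cO^u,\cO_v}$ is $1$ for $d \geq
\dist(X^u,X_v)$ and $0$ otherwise.  We keep their reduction.  The
difficulty lies in the two-point formula, which they deduce from the
theorem that the Gromov-Witten variety of curves from $X^u$ to $X_v$
is either empty or unirational with rational singularities
\cite[\S 3]{bcmp:finiteness}.  That route requires a Kleiman-Bertini
theorem for rational singularities, the rationality of the moduli
space of stable maps and of Richardson varieties, and the vanishing of
the higher cohomology of $\cO$ on a resolution of a unirational
variety.  A variant in \cite[Rem.~7.5]{buch.mihalcea} rests on
Koll\'ar's theorem on higher direct images.

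We use none of these results.  Restricted to a one-parameter subgroup
of $T$, the invariant $\gw{\cO^u,\cO_v}$ becomes a Laurent polynomial
in one variable $t$.  The Lefschetz fixed point formula shows that it
has no pole at $t=0$.  Since the two Schubert varieties are opposite,
the same argument shows that it has no pole at $t=\infty$.  The
invariant is therefore a constant, and at $t=0$ only one term of the
fixed point formula survives.  All we ask about the Gromov-Witten
variety is whether it is empty.  The background we need is stated in
Section~\ref{sec:qk}.  Finiteness plays no role in
Theorem~\ref{thm:dist}; as in \cite{buch.chung}, it serves only to
give the first two theorems a meaning.

Showing that an equivariant index is constant by bounding it at $0$
and $\infty$ is the classical rigidity argument of Atiyah and
Hirzebruch \cite{atiyah.hirzebruch}.  It is a standard tool in
$K$-theoretic curve counting and for stable envelopes
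\cite{okounkov}, and our contribution is its application to the
present problem.  The degeneration in Lemma~\ref{lem:comb} is due to
Kim and Pandharipande \cite{kim.pandharipande}.  The local triviality
of evaluation maps was exploited in \cite{bcmp:finiteness}, and fiber
products of the moduli space with Bott-Samelson varieties also occur
in the recent proofs of positivity for quantum $K$-theory
\cite{bcmp:positivity, yang}.

\section{Quantum $K$-theory and localization}\label{sec:qk}

Choose opposite Borel subgroups $B$ and $B^-$ with $B \cap B^- = T$
and $B \subset P$.  The $T$-fixed points of $X$ are the points $w.P$,
where $w$ runs through the set $W^P$ of minimal coset representatives
in the Weyl group.  Set $X_w = \overline{Bw.P}$ and $X^w =
\overline{B^-w.P}$.  The conditions $u \leq w$, $w.P \in X^u$, and
$X^u \cap X_w \neq \emptyset$ are equivalent.  The classes $\cO_w =
[\cO_{X_w}]$ and $\cO^w = [\cO_{X^w}]$ give two $\Gamma$-bases of
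$K_T(X)$.  The Bott-Samelson construction provides a $T$-equivariant
map $\pi : \widetilde X_w \to X$ from an iterated $\bP^1$-bundle, with
image $X_w$, such that $\pi_*[\cO_{\widetilde X_w}] = \cO_w$
\cite[\S 3.4]{brion.kumar}.  The same holds for $X^w$.  In particular,
all Schubert classes have Euler characteristic $1$.

The proof of Theorem~\ref{thm:dist} uses only one consequence of the
cominuscule hypothesis, namely that $P$ is maximal.  Thus $H_2(X;\Z) =
\Z$, and the complement of the open $B$-orbit is a single Schubert
divisor $D$.  It is a hyperplane section of $X$ in a projective
embedding, and the degree of a curve is its intersection number
with~$D$.

For $d \geq 0$, let $M_d = \Mb_{0,3}(X,d)$ be the stack of
three-pointed stable maps of genus zero and degree $d$, with
evaluation maps $\ev_1, \ev_2, \ev_3$.  It is an \emph{orbifold}, by
which we mean a smooth proper Deligne-Mumford stack with projective
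coarse moduli space, and the maps with domain $\bP^1$ are dense in it
\cite{behrend.manin, fulton.pandharipande}.  By definition,
$\dist(X^u,X_v)$ is the least $d$ such that $\ev_1^{-1}(X^u)$ meets
$\ev_2^{-1}(X_v)$ in $M_d$.  Since a line can be attached to any
stable map, we have
\begin{equation}\label{eqn:meet}
  \ev_1^{-1}(X^u) \cap \ev_2^{-1}(X_v) \neq \emptyset \text{ in } M_d
  \quad\Longleftrightarrow\quad d \geq \dist(X^u,X_v) \,.
\end{equation}

The Gromov-Witten invariants of classes $\sigma, \tau, \eta \in
K_T(X)$ are
\[
  \gw{\sigma,\tau,\eta} =
  \euler{M_d}(\ev_1^*\sigma \cdot \ev_2^*\tau \cdot \ev_3^*\eta)
  \in \Gamma
  \quad\text{and}\quad
  \gw{\sigma,\tau} = \gw{\sigma,\tau,1} \,.
\]
The coarse moduli space gives the same values.  The second formula
agrees with the usual two-point invariants, because forgetting a
marked point pushes the structure sheaf forward to the structure
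sheaf.  On $\QK_T(X) = K_T(X) \otimes_\Gamma \Gamma\llbracket q
\rrbracket$, Givental's pairing and product are the $\Gamma\llbracket
q \rrbracket$-bilinear operations determined by
\begin{equation}\label{eqn:def}
  \qm{\sigma,\tau} = \sum_{d \geq 0} q^d \gw{\sigma,\tau}
  \quad\text{and}\quad
  \qm{\sigma \star \tau, \eta} =
  \sum_{d \geq 0} q^d \gw{\sigma,\tau,\eta} \,.
\end{equation}

Let $\C^*$ act on $X$ and $M_d$ through a cocharacter $\mu : \C^* \to
T$ that pairs positively with all positive roots.  The fixed points in
$X$ are again the points $w.P$.  The cell $Bw.P$ consists of all $x$
with $\lim_{s \to 0} s.x = w.P$, and it is isomorphic to a
representation of $\C^*$ with positive weights.  We write the
representation ring of $\C^*$ as $\Z[t,t^{-1}]$, where $t$ is the
character of weight $-1$.  The functions on $Bw.P$ then involve only
non-negative powers of $t$.

We need two general facts about a $\C^*$-action on an irreducible
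orbifold $Y$.  To make all weights integral one may have to replace
the action by a positive power of itself, and we tacitly replace $\mu$
by a multiple for this purpose.  Each connected component $F$ of the
fixed locus is an orbifold, and its normal bundle $N_F = N_F^+ \oplus
N_F^-$ splits according to the sign of the weights.

The first fact is the \emph{Bia{\l}ynicki-Birula decomposition}; see
\cite{bialynicki-birula}, and \cite{oprea, alper.hall.rydh} for
stacks.  The points $y \in Y$ with $\lim_{s \to 0} s.y \in F$ form a
locally closed substack $Y_F$, and the limit is a morphism $Y_F \to F$
whose fibers are affine spaces of dimension $\rk N_F^+$.  Hence
exactly one component $F$ has $N_F^- = 0$, and for this component
$Y_F$ is open and dense.  It is called the \emph{source} of $Y$.

The second fact is the \emph{Lefschetz formula} $\euler{Y}(E) = \sum_F
\euler{F}\bigl(E|_F / \lambda_{-1}(N_F^\vee)\bigr)$ for an equivariant
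$K$-theory class $E$; see \cite{atiyah.segal}, and
\cite{givental:localization, kiem.savvas} for stacks.  Expanded as a
Laurent series in $t$, it reads
\begin{equation}\label{eqn:lefschetz}
  \euler{Y}(E) = \sum_F (-1)^{\rk N_F^-}\,
  \euler{F}\Bigl( E|_F \otimes \det N_F^- \otimes
  \Sym\bigl( N_F^- \oplus (N_F^+)^\vee \bigr) \Bigr) \,.
\end{equation}

\section{Proof of Theorems 1, 2, and 3}\label{sec:proof}

In the first two lemmas, all classes are restricted from $T$ to
$\C^*$.

\begin{lemma}\label{lem:restrict}
  The restriction $\cO^u|_{w.P}$ is a polynomial in $t$ with constant
  term $1$ if $u \leq w$, and it is zero otherwise.
\end{lemma}

\begin{proof}
  We may assume that $w.P \in X^u$.  Let $U \subset B^-$ be the
  product of the root subgroups for the negative roots that are
  tangent weights at $w.P$.  The action map identifies $U \times Bw.P$
  with the open neighborhood $wB^-.P$ of $w.P$.  Being $U$-stable,
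  $X^u$ corresponds to $U \times Z$, where $Z = X^u \cap Bw.P$.  If
  $a_1, \dots, a_m > 0$ are the weights of $Bw.P$, then the Koszul
  resolution of the origin gives
  \[
    \cO^u|_{w.P} = h_Z(t) \prod_{i=1}^m (1 - t^{a_i}) \,,
  \]
  where $h_Z(t)$ is the Hilbert series of the coordinate ring of the
  non-empty cone $Z$.  The left side is a Laurent polynomial, and the
  right side is a power series with constant term $1$.
\end{proof}

\begin{lemma}\label{lem:source}
  Let $f : Y \to X$ be a $\C^*$-equivariant map from an irreducible
  orbifold with source $F_0$.  Then $\euler{Y}(f^*\cO^u)$ is a
  polynomial in $t$.  Its constant term is $\euler{F_0}(\cO_{F_0})$ if
  $f(Y)$ meets $X^u$, and $0$ otherwise.
\end{lemma}

\begin{proof}
  Take $E = f^*\cO^u$ in \eqref{eqn:lefschetz}.  Each component $F$
  maps to a single fixed point of $X$, so $E|_F \in \Z[t]$ by
  Lemma~\ref{lem:restrict}.  The bundles $N_F^-$ and $(N_F^+)^\vee$
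  involve only positive powers of $t$.  Every term of
  \eqref{eqn:lefschetz} is thus a power series in $t$, and for $F \neq
  F_0$ the factor $\det N_F^-$ makes it divisible by $t$.  Write
  $f(F_0) = w.P$.  The constant term of the sum is then
  $\euler{F_0}(\cO_{F_0})$ if $u \leq w$, and $0$ otherwise.  Finally,
  $f$ maps the dense set $Y_{F_0}$ into $Bw.P$, so $w.P \in f(Y)
  \subset X_w$.  Hence $f(Y)$ meets $X^u$ if and only if $u \leq w$.
\end{proof}

There is only one source that we have to identify.  Its description
comes from \cite[\S\S 2--4]{kim.pandharipande}, and we include the
argument.

\begin{lemma}\label{lem:comb}
  The orbifold $M_d$ is irreducible, and its source $F_0$ satisfies
  $\euler{F_0}(\cO_{F_0}) = 1$.
\end{lemma}

\begin{proof}
  Let $x_0$ and $x_1$ be the fixed points in the open cells of $X$ and
  $D$.  The $B^-$-stable Schubert curve $L$ is the line through them.
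  A \emph{comb} is a stable map obtained from a curve in $\Mb_{0,3+d}$
  by contracting it to $x_0$ and attaching a copy of $L$ at each of
  the last $d$ markings.  The combs form a closed connected set of
  fixed points in $M_d$, parametrized bijectively by
  $\Mb_{0,3+d}/S_d$.

  By Kleiman's transversality theorem \cite{kleiman}, a dense subset
  of $M_d$ consists of maps $\varphi : \bP^1 \to X$ that meet $D$ at
  $d$ distinct unmarked points $z_1, \dots, z_d$, all sent to the open
  cell of $D$.  The map $(z,s) \mapsto s.\varphi(z)$ is regular on
  $\bP^1 \times \C$ away from the points $(z_i,0)$, with value $x_0$
  where $s=0$.  The stable map $\lim_{s \to 0} s.\varphi$ therefore
  consists of $\bP^1$, contracted to $x_0$, and a tree of rational
  curves attached at each $z_i$.  The image of the $i$-th tree
  contains both $x_0$ and $\lim_{s \to 0} s.\varphi(z_i) = x_1$.  As
  the total degree is $d$, each tree has degree one, so by stability
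  it is a copy of $L$.  Thus the limit is a comb.

  It follows that every connected component of $M_d$ contains a comb,
  so $M_d$ is connected, hence irreducible.  It also follows that
  combs are dense in $F_0$, so $F_0$ is the set of all combs.  Its
  coarse moduli space is normal, and so equals $\Mb_{0,3+d}/S_d$ by
  Zariski's main theorem.  Each forgetful map $\Mb_{0,n+1} \to
  \Mb_{0,n}$ is a flat family of connected nodal curves of genus zero,
  so $H^*(\Mb_{0,n},\cO) = \C$ by induction on $n$.  Now take
  $S_d$-invariants.
\end{proof}

\begin{prop}\label{prop:twopoint}
  The invariant $\gw{\cO^u,\cO_v} \in \Gamma$ equals $1$ if $d \geq
  \dist(X^u,X_v)$, and $0$ otherwise.
\end{prop}

\begin{proof}
  Choose $\mu$ so that the finitely many characters of $T$ that occur
  in this invariant, together with the trivial character, have
  distinct restrictions to $\C^*$.  It is then enough to compute in
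  $\Z[t,t^{-1}]$.

  The map $\ev_2 : M_d \to X$ is $G$-equivariant, and $G \to X$ has
  local sections.  So $\ev_2$ is a Zariski locally trivial fibration,
  and its fiber is smooth and irreducible because $M_d$ is.  Its
  pullback $Y = M_d \times_X \widetilde X_v$ to the Bott-Samelson
  variety is therefore an irreducible orbifold.  Let $f : Y \to X$ be
  induced by $\ev_1$.  Flat base change and the projection formula
  give
  \[
    \gw{\cO^u,\cO_v} = \euler{Y}(f^*\cO^u) \,.
  \]
  By Lemma~\ref{lem:source}, this is a polynomial in $t$.  Now
  exchange the first two marked points, $B$ with $B^-$, and $\mu$ with
  its inverse.  The same argument, applied to a Bott-Samelson variety
  of $X^u$, shows that $\gw{\cO^u,\cO_v}$ is a polynomial in $t^{-1}$.
  Hence, for every pair $u,v$, the invariant is equal to its constant
  term.

  We have $f(Y) = \ev_1(\ev_2^{-1}(X_v))$.  By Lemma~\ref{lem:source}
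  and \eqref{eqn:meet}, the constant term vanishes when $d <
  \dist(X^u,X_v)$.  When $d \geq \dist(X^u,X_v)$ it depends only on
  $Y$, so it does not change if we enlarge $X^u$ to $X$.  By symmetry
  we may then enlarge $X_v$ to $X$ as well.  This gives
  \[
    \gw{\cO^u,\cO_v} = \gw{1,\cO_v} = \gw{1,1} = 1 \,,
  \]
  where the last equality follows from Lemma~\ref{lem:source} for $Y =
  M_d$ and Lemma~\ref{lem:comb}.
\end{proof}

The remaining steps are formal, and we follow \cite{bclm} and
\cite{buch.chung}.  Summing Proposition~\ref{prop:twopoint} over $d$
gives $(1-q)\,\qm{\cO^u,\cO_v} = q^{\dist(X^u,X_v)}$.  For $X_v = X$
this says that $(1-q)\,\qm{\cO^u,1} = 1 = \chi(\cO^u)$, so
$\chi(\sigma) = (1-q)\,\qm{\sigma,1}$ for all $\sigma \in \QK_T(X)$.
The definition \eqref{eqn:def} with $\eta = 1$ now yields
\[
  \chi(\cO^u \star \cO_v) = (1-q)\,\qm{\cO^u \star \cO_v, 1}
  = (1-q)\,\qm{\cO^u,\cO_v} = q^{\dist(X^u,X_v)} \,,
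\]
which is Theorem~\ref{thm:dist}.

For $\sigma \in \QK_T^\poly(X)$, let $\widehat\chi(\sigma)$ be the
value of the polynomial $\chi(\sigma)$ at $q=1$.  This is the only
$\Gamma$-linear map that sends every element $q^d\cO^w$ to $1$.  By
Theorem~\ref{thm:dist}, the $\Gamma$-bilinear forms
$\widehat\chi(\sigma \star \tau)$ and $\widehat\chi(\sigma)\,
\widehat\chi(\tau)$ both take the value $1$ when $\sigma = q^a\cO^u$
and $\tau = q^b\cO_v$.  These elements run through two $\Gamma$-bases,
so the forms are equal, and Theorem~\ref{thm:hom} holds.  In
particular $\sum_{w,d} N^{w,d}_{u,v} = \widehat\chi(\cO^u \star \cO^v)
= 1$, which is Theorem~\ref{thm:sum}.

\end{document}
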